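\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{defi}[theo]{\bf Definition}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Bers-Griffiths Domains, Curvature and Arithmeticity]{Bers-Griffiths Domains,\\ Curvature and Arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Diez and Reyes-Carocca described the domains that uniformize non-isotrivial algebraic families of Riemann surfaces. They proved that these domains detect the arithmeticity of families, of minimal surfaces of general type and of Kodaira fibrations. Their arguments count Galois conjugates by means of the finiteness theorems of Arakelov, Imayoshi-Shiga, Maehara and Howard-Sommese.

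We give a shorter proof of their results which uses none of these finiteness theorems. The maximum principle shows that a classifying map does not change when its coefficients are specialized, so that it is defined over the same algebraically closed field as its base. Every quasiprojective surface with the same universal cover is then reached by a finite covering followed by a finite quotient.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

By the work of Bers and Griffiths, the total space of a family of Riemann surfaces with base and fibers of finite hyperbolic type is uniformized by a domain in $\comp^2$ swept out by a moving quasidisk. In \cite{GR} Gonz\'alez-Diez and Reyes-Carocca identified the domains that occur. They also showed that, unlike the unit disk, these domains remember the fields of definition of their quotients. This extended their earlier result on Kodaira fibrations \cite{GR0}.

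Our purpose is to give simpler proofs of the four theorems of \cite{GR}, which we first recall. Throughout, $k$ is an algebraically closed subfield of $\comp$. The arithmetic case is $k=\Qbar$.

\subsection{The groups attached to a motion of the circle}
Let $\Delta$ be the unit disk. A {\it holomorphic motion} of $\mathbb{S}^1$ is a map $W:\Delta\times\mathbb{S}^1\to\comp$, $(t,s)\mapsto W_t(s)$, holomorphic in $t$ and injective in $s$, with $W_0=id$. Motions of the Riemann sphere are defined likewise. By the $\lambda$-lemma \cite{MSS}, motions are continuous and the maps $W_t$ are quasiconformal. Write $D_t$ for the interior of the Jordan curve $W_t(\mathbb{S}^1)$. The {\it graph} of $W$ is
$$\B_W=\{(t,z): t\in\Delta,\ z\in D_t\},\qquad\text{with projection } \pi(t,z)=t.$$
The biholomorphisms of $\B_W$ that permute the fibers of $\pi$ form a subgroup $\Aut_\pi(\B_W)$ of $\Aut(\B_W)$. Their action on the base gives an exact sequence
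\begin{equation}\label{seq}
1\longrightarrow K_W\longrightarrow \Aut_\pi(\B_W)\longrightarrow\Gamma_W\longrightarrow 1
\end{equation}
with $\Gamma_W<\Aut(\Delta)$. Restriction to $D_0=\Delta$ identifies $K_W$ with a subgroup of $\Aut(\Delta)$ as well (Lemma \ref{cartan}).

For $K<\Aut(\Delta)$, the motion is {\it $K$-equivariant} if for all $t\in\Delta$ and $\kappa\in K$ there is a M\"obius transformation $X_t(\kappa)$ with $W_t\circ\kappa=X_t(\kappa)\circ W_t$.

\subsection{Motions and families}
A {\it holomorphic family of Riemann surfaces} is a holomorphic submersion $f:V\to C$ of a complex surface onto a Riemann surface, with connected fibers, which locally over $C$ has topological trivializations $\theta(c,x)$ holomorphic in $c$. It is {\it algebraic} if base and fibers have finite hyperbolic type, that is, genus $g$ and $n$ punctures with $2g-2+n>0$. It is {\it isotrivial} if its fibers are mutually isomorphic. A family of quasidisks $\pi:\B\to\Delta$ is the {\it universal cover} of $f$ if $\pi$ is a lift of $f$ to universal coverings $\B\to V$ and $\Delta\to C$.

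\begin{defi}[\cite{GR}]
The graph $\B_W$ is a {\it Bers-Griffiths domain}, and $(\B_W,\pi)$ a {\it Bers-Griffiths family}, if
\begin{enumerate}
\item[(a)] $\B_W$ is not biholomorphic to the bidisk;
\item[(b)] $K_W$ and $\Gamma_W$ are Fuchsian groups of finite type (that is, of finite coarea);
\item[(c)] $W$ is equivariant for a subgroup of finite index of $K_W$.
\end{enumerate}
\end{defi}

\begin{theo}\label{A}
Up to isomorphism, the universal covers of non-isotrivial algebraic families of Riemann surfaces are exactly the Bers-Griffiths families.
\end{theo}

\subsection{Motions and arithmetic families}
A {\it $k$-variety} will be a complex quasiprojective variety with a chosen model over $k$. A variety or a morphism {\it can be defined over $k$} if it is isomorphic to one obtained from $k$ by extension of scalars. Riemann surfaces of finite type are regarded as algebraic curves.

\begin{defi}
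A Bers-Griffiths domain or family is {\it of type $k$} if the orbifold $\mathcal{O}_W=\Delta/\Gamma_W$ can be defined over $k$. This means that its underlying curve has a model over $k$ in which all conic points are $k$-rational. Type $\Qbar$ is the {\it arithmetic type} of \cite{GR}.
\end{defi}

\begin{theo}\label{B}
Up to isomorphism, the universal covers of those non-isotrivial algebraic families which can be defined over $k$ are exactly the Bers-Griffiths families of type $k$.
\end{theo}

Non-isotriviality is tacit in the corresponding statement of \cite{GR}. It is needed because isotrivial families are covered by the bidisk.

\subsection{Arithmetic surfaces}
The second half of \cite{GR} applies the above to projective surfaces.

\begin{theo}\label{C}
A non-singular minimal projective surface of general type can be defined over $k$ if and only if it has a Zariski open subset whose universal cover is biholomorphic to a Bers-Griffiths domain of type $k$.
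\end{theo}

A {\it Kodaira fibration} is a non-isotrivial holomorphic family $S\to C$ with $S$ compact. Its base and fibers are hyperbolic and $S$ is projective \cite[V.14]{BHPV}.

\begin{theo}\label{D}
The total space of a Kodaira fibration can be defined over $k$ if and only if its universal cover is biholomorphic to a Bers-Griffiths domain of type $k$.
\end{theo}

In \cite{GR} and \cite{GR0} a variety is descended to $k$ by showing that it has finitely many Galois conjugates, following \cite{GD}. For Theorem \ref{B} the family is completed by stable curves and desingularized. One then needs the finiteness theorems for families of Arakelov and Imayoshi-Shiga, and the finiteness of the set of sections. Theorem \ref{C} uses in addition the subadditivity of the Kodaira dimension, Kobayashi's extension theorem for maps to varieties of general type, and Maehara's finiteness theorem. Theorem \ref{D} uses that of Howard and Sommese.

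Here nothing is counted, and all these results are dispensed with. We specialize the coefficients of a map to $k$ and check what the specialization preserves. For Theorem \ref{B} the map is the classifying map, which does not move at all (Proposition \ref{rigid}). The total space, the projection and the punctures then descend together. Theorems \ref{C} and \ref{D} follow from the stronger fact that {\it every} quasiprojective surface covered by a domain of type $k$ can be defined over $k$ (Proposition \ref{every}). In Theorem \ref{A}, splitting a central extension replaces the theorems on good and residually finite groups used in \cite{GR}.

We share with \cite{GR} its background: Bers' uniformization, the moduli space with Imayoshi's extension theorem, Riemann's existence theorem, the equivariant extension of motions, and Shabat's theorem. We add the sign of the Weil-Petersson curvature and the fact that algebraicity of holomorphic maps can be tested on curves.

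Several of the ideas have earlier sources. Rigidity of non-isotrivial families is due to Parshin and Arakelov \cite{Ar}, and to Imayoshi and Shiga \cite{IS} in the presence of punctures. We prove the form we need, and the use of Weil-Petersson curvature for this purpose goes back at least to Jost and Yau \cite{JY}. That rigid objects descend is a well-known principle; see \cite{Pe} and \cite{Ja}. The passage to a common finite cover in Proposition \ref{every} comes from \cite{GR0,GR}, and Lemma \ref{orb} is proved essentially as in \cite{GR}.

Sections \ref{s2} and \ref{s3} collect the background. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s4} and \ref{s5}, and the remaining two in Section \ref{s6}.

\section{Moduli Theory and Fields of Definition}\label{s2}

For $2g-2+n>0$ let $M_{g,n}$ be the moduli space of smooth projective curves of genus $g$ with $n$ ordered marked points {\it and a symplectic level three structure}. We use three facts about it.

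\medskip

{\bf (M1) Universal family} (\cite{DM}, \cite[Chapter XVI]{ACG}). {\it $M_{g,n}$ is a smooth $\Qbar$-variety, and the forgetful map $M_{g,n+1}\to M_{g,n}$ is defined over $\Qbar$. After a finite unramified base change, an algebraic family $V\to C$ with fibers of type $(g,n)$ is the pull-back of this map by a holomorphic map $\phi:C\to M_{g,n}$.}

The base change is the one that kills the monodromy on the punctures and on homology modulo three.

\medskip

{\bf (M2) Picard's theorem.} {\it Every holomorphic map from a smooth quasiprojective variety to $M_{g,n}$, or to a curve of finite hyperbolic type, is a morphism.}

By \cite[Theorem 1.5]{JK}, a target has this property as soon as it has it for maps from smooth affine curves. For a hyperbolic curve as target, this is the classical big Picard theorem. For $M_{g,n}$ it is Imayoshi's theorem \cite[p.~289]{Im} that the induced map to the coarse moduli space $\mathscr{M}_{g,n}$ extends over the punctures to the Deligne-Mumford compactification. (The level structure does no harm: the graph of $\phi:C\to M_{g,n}$ is an irreducible component of the algebraic curve $C\times_{\mathscr{M}_{g,n}}M_{g,n}$.)

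\medskip

{\bf (M3) Curvature} (Tromba \cite{Tr}, Wolpert \cite{Wo}). {\it The Weil-Petersson metric of $M_{g,n}$ has negative bisectional curvature: $R(v,\bar v,w,\bar w)<0$ for non-zero $v$ and $w$. Its holomorphic sectional curvature is bounded above by a negative constant.}

Both statements can be read off from the curvature formula, for which see also \cite[Theorem 2.1]{BW} when $n>0$. For harmonic Beltrami differentials $v,w$ it gives $R(v,\bar v,w,\bar w)$ as a negative multiple of $\langle D|v|^2,|w|^2\rangle+\langle D(v\bar w),v\bar w\rangle$. Here $D$ is a positive self-adjoint operator with positive kernel and $D1=1$, acting on functions on a surface of fixed finite area.

By the Ahlfors-Schwarz lemma there is therefore a constant $L=L(g,n)$ such that
\begin{equation}\label{schwarz}
\|h'(0)\|\le L\qquad\text{for every holomorphic map } h:\Delta\to M_{g,n}.
\end{equation}

We also need Riemann's existence theorem \cite[XII 5.1 and XIII 4.6]{SGA}.

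\medskip

{\bf (R) Coverings.} {\it A finite unramified covering of a smooth quasiprojective variety $X$ has a unique algebraic structure making it finite \'etale over $X$. This structure is quasiprojective and is preserved by deck transformations. If $X$ is a $k$-variety, the covering comes from a finite \'etale covering of its model over $k$.}

\medskip

The following standard lemma is our tool for descent.

\begin{lemm}\label{spread}
Let $X$ and $Y$ be $k$-varieties and $\phi:X\to Y$ a morphism over $\comp$. There are a connected complex manifold $T$ and a holomorphic map $X\times T\to Y$, $(x,u)\mapsto\phi_u(x)$, such that $\phi_{u_1}=\phi$ for some $u_1$, and $\phi_{u_0}$ is a morphism defined over $k$ for some $u_0$. If $\phi$ is an isomorphism, all the $\phi_u$ can be taken to be isomorphisms of varieties.
\end{lemm}

\begin{proof}
The morphism $\phi$, together with its inverse if it has one, is defined over a finitely generated $k$-algebra $A\subset\comp$. After inverting an element of $A$ we may suppose that $\operatorname{Spec}A$ is smooth. Let $T$ be its set of complex points, which is connected because $A$ is a domain and $k$ is algebraically closed. A point $u\in T$ is a $k$-homomorphism $A\to\comp$, and $\phi_u$ is obtained by applying $u$ to the coefficients of $\phi$. Take for $u_1$ the inclusion, and for $u_0$ a homomorphism $A\to k$ given by the Nullstellensatz.
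\end{proof}

\begin{coro}\label{quot}
Let $X$ be a $k$-variety with finitely many automorphisms over $\comp$. For every group $F$ of automorphisms, the quotient $X/F$ and the map $X\to X/F$ are defined over $k$.
\end{coro}

\begin{proof}
Apply the lemma to an automorphism $\phi$. The sets $\{u:\phi_u=\alpha\}$, with $\alpha$ an automorphism, form a finite closed partition of $T$. Hence $\phi=\phi_{u_0}$. Thus $F$ acts on the model over $k$, and the quotient can be formed there.
\end{proof}

\section{Graphs of Motions and Uniformization}\label{s3}

The next lemma is a case of a result of Earle and Marden \cite{EM}. H.~Cartan's iteration argument proves it directly.

\begin{lemm}\label{cartan}
An automorphism $(t,z)\mapsto(t,h_t(z))$ of $\B_W$ with $h_0=id$ is the identity.
\end{lemm}

\begin{proof}
Otherwise $h_t(z)=z+t^ma(z)+O(t^{m+1})$ with $m\ge1$ and $a\not\equiv0$, and the $j$-th iterate is $z+jt^ma(z)+O(t^{m+1})$. The $D_t$ are uniformly bounded for small $t$, so Cauchy's estimates bound $j|a(z)|$ independently of $j$, a contradiction.
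\end{proof}

We now recall Bers' uniformization \cite{Be}. Let $f:V\to C=\Delta/\Gamma$ be an algebraic family, and let $\Delta/K$ be its fiber over the image of $0$. Given a Beltrami coefficient $\mu$ for $K$ supported in $\Delta$, let $w^\mu$ be the quasiconformal homeomorphism of $\comp$ with dilatation $\mu$ and with $w^\mu(z)=z+O(1/z)$ at infinity. It conjugates $K$ to a group $K^\mu$ of M\"obius transformations. Its values on $\mathbb{S}^1$ depend only on the point $[\mu]$ of the Teichm\"uller space $T(K)$, and do so holomorphically. The surfaces $w^\mu(\Delta)/K^\mu$ form the Teichm\"uller curve. By its universal property \cite{EF}, the pull-back of $f$ to $\Delta$ is induced from it by a holomorphic map $t\mapsto[\mu_t]$ with $\mu_0=0$.

Consequently $W_t=w^{\mu_t}|_{\mathbb{S}^1}$ is a $K$-equivariant motion and $(\B_W,\pi)$ is the universal cover of $f$. The deck group $\G$ of $\B_W\to V$ lies in $\Aut_\pi(\B_W)$, and \eqref{seq} restricts to the homotopy sequence of $f$:
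\begin{equation}\label{deck}
1\longrightarrow K\longrightarrow\G\longrightarrow\Gamma\longrightarrow1.
\end{equation}
If $f$ is isotrivial, then $t\mapsto[\mu_t]$ has countable image. It is then constant, and $\B_W$ is the bidisk. In the opposite case we have the following result of Shabat \cite{Sh1,Sh2}, whose exceptional cases, the ball and the bidisk, are ruled out in \cite{IN}.

\medskip

{\bf Theorem (Shabat).} {\it If $V\to C$ is a non-isotrivial algebraic family and $\B$ is the universal cover of $V$, then the deck group has finite index in $\Aut(\B)$.}

\section{Proof of Theorem \ref{A}}\label{s4}

(1) Let $f$ be a non-isotrivial algebraic family and $W$ the $K$-equivariant motion just constructed. By Shabat's theorem $\Aut(\B_W)$ is countable, so $\B_W$ is not the bidisk. The same theorem shows that the groups $K$ and $\Gamma$ of \eqref{deck} have finite index in $K_W$ and $\Gamma_W$. The latter are therefore Fuchsian of finite type, and $(\B_W,\pi)$ is a Bers-Griffiths family.

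\medskip

(2) Conversely, let $(\B_W,\pi)$ be a Bers-Griffiths family, with $W$ equivariant for a subgroup $K$ of finite index in $K_W$. Put $\mathbb{A}=\Aut_\pi(\B_W)$. As $K_W$ is finitely generated and virtually torsion free, $K$ contains a torsion free subgroup $N$ of finite index which is characteristic in $K_W$, hence normal in $\mathbb{A}$.

\medskip

{\bf Claim.} Some subgroup $\G$ of finite index in $\mathbb{A}$ satisfies $\G\cap K_W=N$ and has torsion free image $\Gamma$ in $\Gamma_W$.

\medskip

In $\mathbb{A}/N$, intersect the centralizer of the finite normal subgroup $K_W/N$ with the preimage of a torsion free subgroup of finite index of $\Gamma_W$. The result has finite index, and is a central extension of a torsion free Fuchsian group $\Gamma_1$ by a finite abelian group $Z$. If $\Gamma_1$ is free, the extension splits and we put $\Gamma=\Gamma_1$. Otherwise $\Gamma_1$ is a closed surface group, and we choose $\Gamma<\Gamma_1$ of index $|Z|$. The restriction map $Z\cong H^2(\Gamma_1,Z)\to H^2(\Gamma,Z)\cong Z$ is multiplication by $|Z|$, so the extension splits over $\Gamma$. In both cases the preimage in $\mathbb{A}$ of a lift of $\Gamma$ is the required group $\G$.

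\medskip

By \cite[Theorem 1]{EKK}, a $K$-equivariant motion of the circle extends to a $K$-equivariant motion of the sphere. We thus get a homeomorphism
$$\theta:\Delta\times\Delta\to\B_W,\qquad \theta(t,z)=(t,W_t(z)),$$
holomorphic in $t$. For $\kappa\in N$ the transformation $X_t(\kappa)$ is holomorphic in $t$, since it carries three holomorphically moving points to three others. Hence
$$\theta\circ(id\times\kappa)\circ\theta^{-1}:(t,z)\mapsto(t,X_t(\kappa)(z))$$
is an automorphism of $\B_W$. By Lemma \ref{cartan} it is the element $\kappa$ of $K_W$. So $N$ acts freely and properly discontinuously, and $\B_W/N\to\Delta$ is a holomorphic family trivialized by $\theta$, with fibers quasiconformally equivalent to $\Delta/N$.

The group $\G/N=\Gamma$ acts on this family, freely and properly discontinuously on its base. The quotient $\B_W/\G\to\Delta/\Gamma$ is therefore an algebraic family with universal cover $(\B_W,\pi)$. It is not isotrivial, because $\B_W$ is not the bidisk. \qed

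\section{Proof of Theorem \ref{B}}\label{s5}

The main step is the following.

\begin{prop}\label{rigid}
Let $C$ be a smooth connected curve over $k$. Every non-constant holomorphic map $\phi:C\to M_{g,n}$ is a morphism defined over $k$.
\end{prop}

\begin{proof}
By (M2) $\phi$ is a morphism. Let $(\phi_u)_{u\in T}$ be given by Lemma \ref{spread}. It suffices to show that $\phi_u$ is independent of $u$, for then $\phi=\phi_{u_0}$.

Take $u\in T$ with $\phi_u$ non-constant, and a holomorphic map $j:\Delta\to T$ with $j(0)=u$. Then
$$\xi(c)=\frac{d}{ds}\Big|_{s=0}\phi_{j(s)}(c)$$
is a holomorphic section of the pull-back by $\phi_u$ of the tangent bundle of $M_{g,n}$. By \eqref{schwarz} we have $\|\xi\|\le L$ on $C$. In a local coordinate $c$, the Bochner formula and (M3) give
\begin{equation}\label{bochner}
\frac{\partial^2}{\partial c\,\partial\bar c}\|\xi\|^2=\|\nabla_c\,\xi\|^2-R(\phi_u',\overline{\phi_u'},\xi,\bar\xi)\ \ge\ 0.
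\end{equation}
A bounded subharmonic function on a compact Riemann surface minus finitely many points is constant. Hence equality holds in \eqref{bochner}, and (M3) forces $\xi=0$ wherever $\phi_u'\neq0$. Thus $\xi\equiv0$.

The parameters $u$ considered form an open set containing $u_1$, and on it the derivative of $\phi_u(c)$ with respect to $u$ vanishes. Since $C\times T$ is connected, this derivative vanishes everywhere.
\end{proof}

\begin{lemm}\label{orb}
Suppose that a Bers-Griffiths family $(\B_W,\pi)$ is the universal cover of an algebraic family $V\to C$. Then it is of type $k$ if and only if $C$ can be defined over $k$.
\end{lemm}

\begin{proof}
As in \eqref{deck}, $C=\Delta/\Gamma$ with $\Gamma<\Gamma_W$. The index is finite because both groups have finite coarea. Let $Y$ be the curve underlying $\mathcal{O}_W$. The map $C\to Y$ is finite, and unramified outside the conic points.

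If $\mathcal{O}_W$ is defined over $k$, then by (R) so is the restriction of this map over the complement of the conic points. Hence so is $C$, which is the normalization of $Y$ in that covering.

Conversely, let $C$ be defined over $k$ and choose $\Gamma_0<\Gamma$ normal and of finite index in $\Gamma_W$. The curve $C_0=\Delta/\Gamma_0$ is defined over $k$ by (R). Being hyperbolic, it has finitely many automorphisms. By Corollary \ref{quot} the quotient map $C_0\to Y$ is defined over $k$. So are its branch values, which are the conic points.
\end{proof}

(1) ({\bf The only if part}) The universal cover of a non-isotrivial algebraic family defined over $k$ is a Bers-Griffiths family by Theorem \ref{A}. It is of type $k$ by Lemma \ref{orb}.

\medskip

(2) ({\bf The if part}) By Theorem \ref{A}, a Bers-Griffiths family of type $k$ is the universal cover of a non-isotrivial algebraic family $V\to C$. A finite unramified base change does not alter the universal cover. By (M1) we may therefore assume that
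\begin{equation}\label{model}
V=C\times_{M_{g,n}}M_{g,n+1}\ \subset\ C\times M_{g,n+1}
\end{equation}
for a non-constant holomorphic map $\phi:C\to M_{g,n}$. Lemma \ref{orb} gives $C$ a model over $k$, and Proposition \ref{rigid} shows that $\phi$ is defined over $k$. Hence the fiber product \eqref{model} and its projection to $C$ are defined over $k$. \qed

\section{Proof of Theorems \ref{C} and \ref{D}}\label{s6}

\begin{prop}\label{every}
Let $\B$ be a Bers-Griffiths domain of type $k$. Every smooth quasiprojective surface $U$ with universal cover $\B$ can be defined over $k$.
\end{prop}

\begin{proof}
Let $V=\B/\G$ be the $k$-variety \eqref{model} and write $U=\B/\G_1$. By Shabat's theorem $\G$ contains a subgroup $\G_0$ which is normal and of finite index in $\Aut(\B)$. Put $\G'=\G_0\cap\G_1$ and $U'=\B/\G'$, and consider the unramified coverings
$$U\longleftarrow U'\longrightarrow V.$$
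The first is finite and Galois, so (R) makes $U'$ a quasiprojective surface of which $U$ is a finite quotient. By (M2), applied to the two factors in \eqref{model}, the second is a morphism. Its fibers are discrete and algebraic, hence finite. It is thus a finite \'etale covering, and $U'$ can be defined over $k$ by (R).

It also follows that $\G'$ has finite index in $\G$, and so in $\Aut(\B)$. Since automorphisms of $U'$ lift to $\B$, there are only finitely many of them. Corollary \ref{quot} now shows that $U$ can be defined over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $S$ be a non-singular minimal projective surface of general type.

(1) Suppose that a Zariski open subset $U\subset S$ is covered by a Bers-Griffiths domain of type $k$. By Proposition \ref{every}, $U$ has a model over $k$. Let $S_0$ be a non-singular minimal projective surface over $k$ birational to this model. It is of general type, so its canonical class is nef, and it stays nef over $\comp$. Thus $S_0\otimes_k\comp$ and $S$ are birational minimal surfaces of general type, and are therefore isomorphic.

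(2) Suppose that $S$ is defined over $k$, and choose a transcendence basis $x,y$ of $k(S)$. It makes some Zariski open subset $U\subset S$ a finite \'etale covering of a Zariski open subset $V\subset\comp^2$ defined over $k$. After shrinking both, we may assume that
$$V=\{(x,y):x\in C,\ Q(x,y)\ne0\}.$$
Here $Q\in k[x,y]$ is square-free and divisible by $y(y-1)(y-x)$, and $C\subset\comp\setminus\{0,1\}$ is the set where the leading coefficient and the discriminant of $Q$ with respect to $y$ do not vanish.

Over $C$ the roots of $Q$ are distinct and locally holomorphic. Hence $x:V\to C$ is an algebraic family of punctured spheres, defined over $k$. It is not isotrivial: the fiber over $x$ has $0,1,x,\infty$ among its punctures, while the punctures of a fixed sphere have only finitely many cross-ratios. By Theorem \ref{B} the universal cover of $V$, which is also that of $U$, is a Bers-Griffiths domain of type $k$.
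\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $f:S\to C$ be a Kodaira fibration. If the universal cover of $S$ is of type $k$, apply Proposition \ref{every} with $U=S$.

Conversely, let $S$ be defined over $k$. Embed $C$ in a projective space $\mathbb{P}^r$ and apply Lemma \ref{spread} to $f:S\to\mathbb{P}^r$. We get a morphism $f_{u_0}$, defined over $k$ and homotopic to $f$. A morphism to $\mathbb{P}^r$ contracts an irreducible curve exactly when the pull-back of the hyperplane class has degree zero on it. So $f_{u_0}$ and $f$ contract the same curves, and $f_{u_0}$ is $f$ followed by a finite map $C\to\mathbb{P}^r$. As $f$ has connected fibers, this is the Stein factorization of $f_{u_0}$, which is defined over $k$. Hence $f$ can be defined over $k$, and Theorem \ref{B} applies.
\end{proof}

\end{document}
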